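\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\frh}{\mathfrak h}
\newcommand{\fC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A fixed-time proof of the Dolgopyat estimate]{A fixed-time proof of the Dolgopyat estimate for partially hyperbolic systems}
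\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dolgopyat estimate of Castorrini and Fernando for twisted transfer operators of virtually expanding, partially hyperbolic endomorphisms of the two-torus. The number of iterates is fixed before the frequency is sent to infinity. Plancherel's theorem, the Cauchy--Schwarz inequality and interpolation then reduce the problem to a positive operator on the cotangent bundle, and two scalar recursions show that this operator contracts. The argument also removes the compatibility condition on the rates and the polynomial loss in the frequency from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Many fine statistical properties of a map $F$ and an observable $\tau$ are encoded in the twisted transfer operators $\cL_\nu=\cL_F(e^{i\nu\tau}\,\cdot\,)$. Examples are the error terms in limit theorems for the Birkhoff sums of $\tau$, and the rate of mixing of the circle extension of $F$ by $\tau$. The delicate regime is $|\nu|\to\infty$, where any decay of $\cL_\nu^n$ has to come from cancellations between inverse branches. Bounds in this regime originate in the work of Dolgopyat \cite{Do98,Do02}. When $F$ is expanding, they have been obtained from transversality \cite{Ts08,BE} and by semiclassical analysis \cite{Fa,CH}.

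Castorrini and Fernando \cite{CF} recently proved such a bound when $F$ itself is only partially hyperbolic. Their maps belong to the class studied in \cite{CL} and are virtually expanding, a notion due to Tsujii \cite{Ts23}. They deduce Edgeworth and local limit expansions, as well as exponential mixing of the circle extension. Their proof of the bound starts from the quasi-compactness theorem of \cite{Ts23} and derives Lasota--Yorke inequalities for $\cL_F$ and $\cL_\nu$. These reduce the problem to an $L^2$ estimate at times of order $\log|\nu|$. That estimate needs growth bounds for high derivatives of the inverse branches, three scales depending on $\nu$, and non-stationary phase. A compatibility condition \textbf{(P)} ensures that the resulting gain beats the possible growth of $\cL_\nu^n$ on $L^2$.

The purpose of this note is to prove the estimate (Theorem~\ref{thm:DI}) without any of these steps. We show that a single iterate $\cL_\nu^N$, with $N$ independent of $\nu$, is a contraction in a rescaled Sobolev norm for all large $|\nu|$. Consequently \textbf{(P)} is not needed, and the bound is uniform in $\nu$. Beyond elementary Fourier analysis, the only result we quote is the Stein--Weiss interpolation theorem.

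The proof has two parts. The first bounds the squared norm of $\cL_\nu^n$, for fixed $n$ and large $|\nu|$, by an explicit sum $\beta_n$ over inverse branches, up to a factor independent of $n$. The second shows that $\beta_n$ can be made arbitrarily small. Over an expanding map every inverse branch pushes large covectors further out. Here this is true only on average, and a covector may leave a bounded region and come back many times. A drift inequality accounts for all these returns at once.

The first part has close precedents. Fixed-time bounds by a Jacobian-weighted sum over branches appear in Faure \cite{Fa} and Chen--Hu \cite{CH} for expanding $F$, and in Tsujii \cite{Ts23} for $\nu=0$; see \cite{DD} for a random analogue. These works use pseudodifferential calculus, which we replace by a direct computation. The Cauchy--Schwarz inequality over branches is used in \cite{Ts23} and, in frequency space, in \cite{CF}. Combining localisation at a small scale with interpolation, to obtain constants independent of the iterate, is a device of Baladi and Gou\"ezel \cite{BG}. In the second part, the two observations collected in Lemma~\ref{lem:hyp} come from \cite{CF} and are reproved here, and the drift inequality is of the Foster--Lyapunov type familiar from Markov chains \cite{MT}.

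Section~\ref{sec:setting} recalls the hypotheses and states the theorem. Section~\ref{sec:transfer} introduces the norms and the operator on the cotangent bundle. The theorem is proved in Section~\ref{sec:proof}.

\section{Setting and main results}\label{sec:setting}

\subsection{Assumptions on the map}
Let $F:\bT^2\to\bT^2$ be a $\cC^\infty$ local diffeomorphism, and hence a finite covering. We assume that $F$ is an SVPH, that is, it satisfies conditions \textbf{(A1)}--\textbf{(A5)} of \cite[Section~2.1]{CF}. Only the following part of \textbf{(A2)} will be used. There are cones
\[
\fC_u=\{v\in\bR^2:|v_2|\le\chi_u|v_1|\},\qquad
\fC_c=\{v\in\bR^2:|v_1|\le\chi_c|v_2|\},
\]
with $\chi_u\in(0,1)$ and $\chi_c\in(0,1]$, and constants $C_\star\ge1$, $\lambda>1$, $\lambda_c\ge1$, such that for all $p\in\bT^2$ and $n\in\bN$
\begin{equation}\label{eq:cones}
\begin{gathered}
D_pF\,\fC_u\subset\fC_u,\qquad
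|D_pF^nv|\ge C_\star^{-1}\lambda^n|v|\quad(v\notin\fC_c),\\
|(D_pF^n)^{-1}v|\le C_\star\lambda_c^n|v|\quad(v\in\fC_c).
\end{gathered}
\end{equation}
Here $\lambda_c$ is the constant $\max\{\lambda_c^+,1/\lambda_c^-\}$ of \cite{CF}. We write $J_n(p)=|\det D_pF^n|^{-1}$, identify covectors with vectors, and denote the transpose of a matrix $A$ by $A^*$.

\subsection{Virtually expanding maps}
For $t>0$ put
\[
B_t(F^n)=\sup_{q\in\bT^2,\ \xi\ne0}\ \sum_{p\in F^{-n}(q)}J_n(p)\left(\frac{|\xi|}{|(D_pF^n)^*\xi|}\right)^{t}.
\]
This sequence is submultiplicative in $n$. As in \cite{CF}, the map $F$ is called \emph{$s$-virtually expanding} ($s$-VE), for $s>0$, if
\begin{equation}\label{eq:VE}
\lambda_c^s\lim_{n\to\infty}B_s(F^n)^{1/n}<1.
\end{equation}

\subsection{Assumptions on the observable \texorpdfstring{$\tau$}{tau}}
Let $\tau\in\cC^\infty(\bT^2,\bR)$ and $\tau_n=\sum_{j=0}^{n-1}\tau\circ F^j$. The transversality hypothesis of \cite{CF}, written in terms of preimages, is the following.

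\medskip
\noindent\textbf{(B1)} There are $C,\gamma_1>0$ and $\kappa\in(0,\log\lambda)$ with this property. For any $n\in\bN$, $q\in\bT^2$ and $\zeta\in\bR^2$, the sum of $J_n(p)$ over those $p\in F^{-n}(q)$ for which some unit vector $e\in D_pF^n\fC_u$ satisfies
\begin{equation}\label{eq:B1}
\big|\zeta\cdot e-\nabla\tau_n(p)\cdot(D_pF^n)^{-1}e\big|\le e^{\kappa n}\lambda^{-n}
\end{equation}
is at most $Ce^{-\gamma_1n}$.

\subsection{Main results}
For $\nu\in\bR$, the iterates of the twisted transfer operator are
\begin{equation}\label{eq:Ln}
\cL_\nu^nu(q)=\sum_{p\in F^{-n}(q)}J_n(p)\,e^{i\nu\tau_n(p)}u(p),
\end{equation}
and $\cL_F=\cL_0$. With $\jb{\xi}=(1+|\xi|^2)^{1/2}$, set
\[
\|u\|_{H^s}^2=\sum_{k\in\bZ^2}\jb{k}^{2s}|\hat u(k)|^2,\qquad
\|u\|_\nu=\|u\|_{L^2}+(1+|\nu|)^{-s}\|u\|_{H^s}.
\]
The operator norm on $(H^s,\|\cdot\|_\nu)$ is also denoted by $\|\cdot\|_\nu$.

\begin{thm}[Dolgopyat inequality]\label{thm:DI}
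Let $s>0$, let $F$ be an $s$-VE SVPH, and let $\tau\in\cC^\infty(\bT^2,\bR)$ satisfy \textbf{(B1)}. Then there are $\nu_0>1$ and $C,\gamma>0$ such that
\begin{equation}\label{eq:main}
\|\cL_\nu^n\|_\nu\le Ce^{-\gamma n}\qquad\text{for all }n\in\bN\text{ and }|\nu|\ge\nu_0.
\end{equation}
In particular, $\|\cL_\nu^n\|_{H^s\to H^s}\le C|\nu|^se^{-\gamma n}$ in the same range.
\end{thm}

\begin{oss}
This contains \cite[Theorem~2.10]{CF}. There, the right side of \eqref{eq:main} carries an extra factor $|\nu|^\delta$ with $\delta\in(0,1)$, and one assumes in addition
\[
\textbf{(P)}\qquad \Theta\sigma_F^2<1,\qquad\log\Theta<\gamma_1,\qquad2\log\Theta<\kappa s,
\]
where $\|\cL_F^n1\|_\infty\le C\Theta^n$ and $\sigma_F$ is a Lasota--Yorke rate of $\cL_F$. In the two applications given in \cite[Sections~5 and~6]{CF}, condition \textbf{(P)} serves only to obtain the Dolgopyat inequality. It can therefore be dropped from the limit theorems and from the exponential mixing theorem of that paper. We do not repeat those deductions.
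\end{oss}

\section{Transfer operators}\label{sec:transfer}

\subsection{Rescaled Sobolev norms}
Let $|\nu|\ge1$ and $t\ge0$. For $u$ on $\bT^2$ and $f$ on $\bR^2$ define
\[
[u]_{t,\nu}^2=\sum_{k\in\bZ^2}\jb{2\pi k/\nu}^{2t}|\hat u(k)|^2,\qquad
[f]_{t,\nu}^2=\frac1{(2\pi)^2}\int_{\bR^2}\jb{\xi/\nu}^{2t}|\hat f(\xi)|^2\,\dd\xi,
\]
where $\hat f(\xi)=\int e^{-i\xi\cdot y}f(y)\,\dd y$. We write $\asymp_t$ for equivalence up to factors depending only on $t$. Comparing Fourier weights gives
\begin{equation}\label{eq:equiv}
[u]_{s,\nu}\asymp_s\|u\|_\nu .
\end{equation}
For an integer $\ell\ge0$, Plancherel's theorem gives, both on $\bT^2$ and on $\bR^2$,
\begin{equation}\label{eq:integer}
[f]_{\ell,\nu}^2\asymp_\ell\int E_\ell f,\qquad\text{where}\quad
E_\ell f=\sum_{|\alpha|\le\ell}\big|\nu^{-|\alpha|}\partial^\alpha f\big|^2.
\end{equation}
To pass to fractional orders we use the following case of the Stein--Weiss theorem \cite{SW}; see also \cite[Corollary~5.5.4]{BL}.

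\begin{thm}[\cite{SW}]\label{thm:SW}
Let $\mu,\mu'$ be $\sigma$-finite measures and let $W,W'\ge1$ be measurable weights on the respective spaces. If a linear operator maps $L^2(W^\theta\mu)$ to $L^2((W')^\theta\mu')$ with norm at most $M$ for $\theta=0$ and $\theta=1$, then it does so for every $\theta\in[0,1]$.
\end{thm}

Averaging over the translates of one cutoff function will take the place of a partition of unity.

\begin{lem}[Localisation]\label{lem:loc}
Let $\psi\in\cC_c^\infty(\bR^2)$ be real and let $v\in\cC^\infty(\bT^2)$. For $q\in\bT^2$ and $y\in\bR^2$ put $v_q(y)=\psi(y)v(q+y)$. Then
\[
\|\psi\|_{L^2}^2\,[v]_{s,\nu}^2\le2\int_{\bT^2}[v_q]_{s,\nu}^2\,\dd q .
\]
\end{lem}

\begin{proof}
We have $\hat v_q(\xi)=\sum_k\hat v(k)e^{2\pi ik\cdot q}\hat\psi(\xi-2\pi k)$. Parseval's identity in $q$ gives
\[
\int_{\bT^2}[v_q]_{s,\nu}^2\,\dd q
=\sum_k|\hat v(k)|^2\,\frac1{(2\pi)^2}\int_{\bR^2}\jb{(2\pi k+\eta)/\nu}^{2s}|\hat\psi(\eta)|^2\,\dd\eta .
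\]
On the set $\{\eta:k\cdot\eta\ge0\}$ we have $|2\pi k+\eta|\ge|2\pi k|$. Since $|\hat\psi|^2$ is even, this set carries at least half of its integral.
\end{proof}

\subsection{The transfer operator on the cotangent bundle}
For $p\in\bT^2$ and $\zeta\in\bR^2$ write
\[
\zeta_{n,p}=(D_pF^n)^*\zeta-\nabla\tau_n(p).
\]
Define a linear operator $\cT$ on bounded functions $G:\bT^2\times\bR^2\to\bR$ by the case $n=1$ of
\begin{equation}\label{eq:Tn}
\cT^nG(q,\zeta)=\sum_{p\in F^{-n}(q)}J_n(p)\,G(p,\zeta_{n,p}).
\end{equation}
The formula for general $n$ then follows from the chain rule. The operator $\cT$ preserves inequalities and does not depend on $\nu$. With $w(q,\zeta)=\jb{\zeta}^{-2s}$, set
\begin{equation}\label{eq:beta}
\beta_n=\sup\frac{\cT^nw}{w}
=\sup_{q,\zeta}\sum_{p\in F^{-n}(q)}J_n(p)\frac{\jb{\zeta}^{2s}}{\jb{\zeta_{n,p}}^{2s}} .
\end{equation}
Each $\beta_n$ is finite, because $(D_pF^n)^{-1}$ and $\nabla\tau_n(p)$ are bounded in $p$.

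The hypotheses of Theorem~\ref{thm:DI} enter only through the next lemma (compare \cite[Lemma~3.1 and Remark~2.6]{CF}). Let $\cK_R=\bT^2\times\{|\zeta|\le R\}$.

\begin{lem}\label{lem:hyp}
Under the hypotheses of Theorem~\ref{thm:DI}:
\begin{enumerate}[label=(\alph*)]
\item $B_{2s}(F^n)\to0$ as $n\to\infty$;
\item for every $R>0$, we have $\sup\cT^n\one_{\cK_R}\le Ce^{-\gamma_1n}$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The horizontal vector $v_0=(1,0)$ lies in $\fC_u\setminus\fC_c$.

(a) Split any $z\in\bR^2$ into a multiple of $D_pF^nv_0\in\fC_u$ and a vertical vector, which lies in $\fC_c$. Since $\chi_u<1$, both pieces have length at most $2|z|$. By \eqref{eq:cones},
\[
\|(D_pF^n)^{-1}\|\le2C_\star(\lambda^{-n}+\lambda_c^n)\le4C_\star\lambda_c^n .
\]
Hence $B_{2s}(F^n)\le(4C_\star)^s\lambda_c^{sn}B_s(F^n)$, which tends to zero by \eqref{eq:VE}.

(b) Suppose $|\zeta_{n,p}|\le R$, and take the unit vector $D_pF^nv_0/|D_pF^nv_0|$ in \eqref{eq:B1}. The left side of \eqref{eq:B1} is then
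\[
\frac{|\zeta_{n,p}\cdot v_0|}{|D_pF^nv_0|}\le RC_\star\lambda^{-n}.
\]
Thus, once $e^{\kappa n}\ge RC_\star$, every preimage that contributes to $\cT^n\one_{\cK_R}(q,\zeta)$ is counted in \textbf{(B1)}.
\end{proof}

\section{Proof of the Dolgopyat estimate (Theorem~\ref{thm:DI})}\label{sec:proof}

\subsection*{Road map to the proof}
The theorem follows from two independent statements. The first is analytic and holds for any smooth local diffeomorphism $F$ and any smooth real $\tau$.

\begin{prop}\label{prop:fixed}
There is a constant $K_s$, depending only on $s$, with the following property. For each $n\ge1$ there is $\bar\nu_n\ge1$ such that
\[
[\cL_\nu^nu]_{s,\nu}^2\le K_s\,\beta_n\,[u]_{s,\nu}^2\qquad\text{for all }u\in H^s\text{ and }|\nu|\ge\bar\nu_n .
\]
\end{prop}

The second is dynamical and does not involve $\nu$.

\begin{prop}\label{prop:beta}
Under the hypotheses of Theorem~\ref{thm:DI}, $\inf_{n\ge1}\beta_n=0$.
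\end{prop}

We prove them in Sections~\ref{sec:fixed} and~\ref{sec:beta}, and combine them in Section~\ref{sec:conclusion}.

\subsection{Proof of Proposition~\ref{prop:fixed}: a fixed-time estimate}\label{sec:fixed}
On a small ball, we factor each inverse branch into its linear part and a map that is $\cC^1$-close to a translation. The linear parts act explicitly on Fourier transforms and produce $\beta_n$. The remaining factors cost only a constant depending on $s$.

\subsubsection{Preliminaries}
Fix $n$ and abbreviate
\[
J=J_n,\qquad A_p=D_pF^n,\qquad c_p=\nabla\tau_n(p),\qquad\zeta_p=\zeta_{n,p}=A_p^*\zeta-c_p .
\]
Since $F^n$ is a covering, for each $p\in\bT^2$ there is a unique smooth map $\frh_p:\bR^2\to\bT^2$ with
\[
\frh_p(0)=p,\qquad F^n(\frh_p(y))=F^n(p)+y .
\]
It is jointly smooth in $(p,y)$. For all $q$ and $y$, the map $p\mapsto\frh_p(y)$ is a bijection from $F^{-n}(q)$ onto $F^{-n}(q+y)$. Remove the linear parts of the branch and of the phase by setting
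\[
g_p(x)=\frh_p(A_px),\qquad\varphi_p(x)=\tau_n(g_p(x))-c_p\cdot x\qquad(x\in\bR^2).
\]
Then $g_p(0)=p$, $Dg_p(0)=\mathrm{Id}$ and $\nabla\varphi_p(0)=0$. By compactness there is $r>0$, depending on $n$ but not on $p$ or $\nu$, such that
\begin{equation}\label{eq:near}
\|Dg_p\|\le2,\qquad|\nabla\varphi_p|\le1,\qquad\frac12\le\frac{J\circ g_p}{J(p)}\le2
\qquad\text{on }\Omega_p=\{x:|A_px|\le r\}.
\end{equation}
Choose a smooth $\psi:\bR^2\to[0,1]$ supported in $\{|y|\le r\}$ and equal to $1$ on $\{|y|\le r/2\}$. For $u\in\cC^\infty(\bT^2)$ define $U_p\in\cC_c^\infty(\bR^2)$ by
\[
U_p=a_p\,e^{i\nu\varphi_p}\,u\circ g_p,\qquad a_p(x)=\psi(A_px)\frac{J(g_p(x))}{J(p)} .
\]
The amplitude $a_p$ is supported in $\Omega_p$ and satisfies $0\le a_p\le2$. Finally, let $v=\cL_\nu^nu$ and $v_q(y)=\psi(y)v(q+y)$.

\subsubsection{The linear part: Cauchy--Schwarz}

\begin{lem}\label{lem:linear}
For all $q\in\bT^2$ and $|\nu|\ge1$,
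\[
[v_q]_{s,\nu}^2\le\beta_n\sum_{p\in F^{-n}(q)}[U_p]_{s,\nu}^2 .
\]
\end{lem}

\begin{proof}
All sums run over $p\in F^{-n}(q)$. By \eqref{eq:Ln} and the definition of $U_p$,
\[
v_q(y)=\sum_p\psi(y)\big(Je^{i\nu\tau_n}u\big)(\frh_p(y))
=\sum_pJ(p)\,e^{i\nu c_p\cdot A_p^{-1}y}\,U_p(A_p^{-1}y).
\]
Take Fourier transforms, substituting $y=A_px$ in the term indexed by $p$. Since $J(p)\,\dd y=\dd x$, we obtain the exact identity
\[
\hat v_q(\nu\zeta)=\sum_p\hat U_p(\nu\zeta_p).
\]
By the Cauchy--Schwarz inequality,
\[
\jb{\zeta}^{2s}|\hat v_q(\nu\zeta)|^2
\le\Big(\sum_pJ(p)\frac{\jb{\zeta}^{2s}}{\jb{\zeta_p}^{2s}}\Big)
\Big(\sum_p\frac{\jb{\zeta_p}^{2s}\,|\hat U_p(\nu\zeta_p)|^2}{J(p)}\Big).
\]
The first factor is at most $\beta_n$. Integrate against $(\nu/2\pi)^2\,\dd\zeta$, and use $\dd\zeta_p=\dd\zeta/J(p)$ in each term of the second factor.
\end{proof}

\subsubsection{The nonlinear part: the chain rule}

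\begin{lem}\label{lem:nonlinear}
There are $C_s>0$, depending only on $s$, and $\bar\nu_n\ge1$, independent of $u$, such that for $|\nu|\ge\bar\nu_n$
\begin{equation}\label{eq:nonlinear}
\int_{\bT^2}\sum_{p\in F^{-n}(q)}[U_p]_{s,\nu}^2\,\dd q\le C_s\,r^2\,[u]_{s,\nu}^2 .
\end{equation}
\end{lem}

\begin{proof}
We first prove \eqref{eq:nonlinear} with $s$ replaced by an integer $\ell\ge0$. Below, $C_\ell$ denotes constants depending only on $\ell$. For smooth $a$ and $f$,
\begin{multline*}
\nu^{-1}\partial_j\big(a\,e^{i\nu\varphi_p}f\circ g_p\big)\\
=e^{i\nu\varphi_p}\Big(ia\,(\partial_j\varphi_p)\,f\circ g_p
+a\,\partial_jg_p\cdot(\nu^{-1}\nabla f)\circ g_p
+\nu^{-1}(\partial_ja)\,f\circ g_p\Big).
\end{multline*}
Thus each time a derivative falls on a coefficient, we gain a factor $\nu^{-1}$. By induction, for $|\alpha|\le\ell$,
\[
\nu^{-|\alpha|}\partial^\alpha U_p
=e^{i\nu\varphi_p}\sum_{|\alpha'|\le|\alpha|}
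\Big(a_p\,P_{\alpha,\alpha'}(\nabla\varphi_p,Dg_p)+O(|\nu|^{-1})\Big)
\big(\nu^{-|\alpha'|}\partial^{\alpha'}u\big)\circ g_p ,
\]
where the $P_{\alpha,\alpha'}$ are universal polynomials. The error terms vanish outside $\Omega_p$ and do not involve $u$. Their bounds depend on $n$, $\ell$ and $\psi$, but are uniform on the compact set $\{(p,x):x\in\Omega_p\}$. Take $|\nu|$ so large that they are at most $1$ in modulus. Then \eqref{eq:near} gives
\[
E_\ell U_p\le C_\ell\,\one_{\Omega_p}\,(E_\ell u)\circ g_p .
\]
Using \eqref{eq:integer}, the substitution $y=A_px$, and the last bound in \eqref{eq:near}, we find
\[
[U_p]_{\ell,\nu}^2\le C_\ell\int_{|y|\le r}J(p)\,(E_\ell u)(\frh_p(y))\,\dd y
\le2C_\ell\int_{|y|\le r}(J\,E_\ell u)(\frh_p(y))\,\dd y .
\]
The sum of the last integrand over $p\in F^{-n}(q)$ is $(\cL_F^nE_\ell u)(q+y)$. Since $\cL_F$ preserves integrals, integration in $q$ yields the bound $2C_\ell\pi r^2\int E_\ell u$. By \eqref{eq:integer}, this proves the integer case.

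For any order $t$, the change of variables $q=F^n(p)$ gives
\[
\int_{\bT^2}\sum_{p\in F^{-n}(q)}[U_p]_{t,\nu}^2\,\dd q
=\int_{\bT^2\times\bR^2}\jb{\xi/\nu}^{2t}|\hat U_p(\xi)|^2\,\dd\mu'(p,\xi),
\qquad\dd\mu'=\frac{\dd p\,\dd\xi}{(2\pi)^2J(p)} .
\]
Take $\ell=\lceil s\rceil$, and consider the linear map that sends the sequence $\hat u$ to the function $(p,\xi)\mapsto\hat U_p(\xi)$, extended by density. Let $\mu$ be counting measure on $\bZ^2$, and let $W(k)=\jb{2\pi k/\nu}^{2\ell}$ and $W'(p,\xi)=\jb{\xi/\nu}^{2\ell}$. The integer cases $0$ and $\ell$ are the hypotheses of Theorem~\ref{thm:SW}, with $M^2=C_sr^2$. Its conclusion for $\theta=s/\ell$ is \eqref{eq:nonlinear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $u$ be smooth and $|\nu|\ge\bar\nu_n$. Since $\|\psi\|_{L^2}^2\ge\pi r^2/4$, Lemmas~\ref{lem:loc}, \ref{lem:linear} and~\ref{lem:nonlinear} give
\[
\frac{\pi r^2}{4}\,[\cL_\nu^nu]_{s,\nu}^2\le2\int_{\bT^2}[v_q]_{s,\nu}^2\,\dd q\le2\beta_nC_sr^2\,[u]_{s,\nu}^2 .
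\]
The radius cancels, and we may take $K_s=8C_s/\pi$. The inequality extends to $u\in H^s$ by density, because $\cL_\nu^n$ is continuous on $L^1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:beta}: a captivity estimate}\label{sec:beta}
By Lemma~\ref{lem:hyp}(a), we can fix $m\ge1$ with $B_{2s}(F^m)<\frac12$. Put $S=\cT^m$. As $|\zeta|\to\infty$, the ratios $\jb{\zeta}/|\zeta|$ and $\jb{\zeta_{m,p}}/|(D_pF^m)^*\zeta|$ tend to $1$, uniformly in $p$. Comparing the sum in \eqref{eq:beta} with the one defining $B_{2s}(F^m)$, we find $R>0$ such that
\begin{equation}\label{eq:drift}
Sw\le\tfrac12w\qquad\text{outside }\cK=\cK_R .
\end{equation}

We first show that $M_k=\sup S^kw$ tends to zero. By \eqref{eq:drift}, the inequality $Sw\le\frac12w+M_1\one_\cK$ holds everywhere. Applying $S^k$ to it gives
\begin{equation}\label{eq:rec1}
M_{k+1}\le\tfrac12M_k+M_1\sup S^k\one_\cK .
\end{equation}
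The last term tends to zero by Lemma~\ref{lem:hyp}(b), and therefore $M_k\to0$.

Next we bound $S^{k+1}w/w$. On $\cK$ it is at most $\jb{R}^{2s}M_{k+1}$. Outside $\cK$, \eqref{eq:beta} and \eqref{eq:drift} give
\[
S^{k+1}w=S(S^kw)\le\beta_{mk}\,Sw\le\tfrac12\beta_{mk}\,w .
\]
Hence
\begin{equation}\label{eq:rec2}
\beta_{m(k+1)}\le\max\big\{\tfrac12\beta_{mk},\ \jb{R}^{2s}M_{k+1}\big\}.
\end{equation}
Since $M_k\to0$, it follows that $\beta_{mk}\to0$. \qed

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:DI}]
By Proposition~\ref{prop:beta}, there is $N\ge1$ with $K_s\beta_N\le e^{-2}$. Let $\nu_0=\max\{2,\bar\nu_1,\bar\nu_N\}$ and $L=\max\{1,(K_s\beta_1)^{1/2}\}$. For $|\nu|\ge\nu_0$, Proposition~\ref{prop:fixed} shows that, with respect to $[\,\cdot\,]_{s,\nu}$, the operator $\cL_\nu^N$ has norm at most $e^{-1}$ and $\cL_\nu$ has norm at most $L$. Writing $n=kN+j$ with $0\le j<N$, we get
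\[
[\cL_\nu^nu]_{s,\nu}\le L^je^{-k}[u]_{s,\nu}\le eL^N\,e^{-n/N}[u]_{s,\nu}.
\]
By \eqref{eq:equiv}, this is \eqref{eq:main} with $\gamma=1/N$. The bound on $H^s$ follows from
\[
(1+|\nu|)^{-s}\|u\|_{H^s}\le\|u\|_\nu\le2\|u\|_{H^s}. \qedhere
\]
\end{proof}

\begin{oss}[The rate]
Let $b=\lim_nB_{2s}(F^n)^{1/n}$, which is less than $1$ by the proof of Lemma~\ref{lem:hyp}(a). Theorem~\ref{thm:DI} holds for every positive $\gamma<\frac12\min\{\gamma_1,\log(1/b)\}$, with $C$ and $\nu_0$ depending on $\gamma$. To see this, pick $\theta$ with $\max\{b,e^{-\gamma_1}\}<\theta<e^{-2\gamma}$, and $m$ with $B_{2s}(F^m)<\theta^m$. Then \eqref{eq:drift}--\eqref{eq:rec2} hold with $\theta^m$ in place of $\frac12$. They give $M_k=O(\theta^{mk})$ and $\beta_{mk}=O(\theta^{mk})$. Thus $K_s\beta_N\le e^{-2\gamma N}$ for a large multiple $N$ of $m$, and we conclude as above.
\end{oss}

\begin{oss}[What is used]
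The proof of \eqref{eq:main} needs only that $B_{2s}(F^n)\to0$ and that $\sup\cT^n\one_{\cK_R}\to0$ for each $R$, with no rate. The dimension affects only the constants and the volume factor $r^2$. The estimate therefore holds for any smooth local diffeomorphism of $\bT^d$ and any smooth real $\tau$ with these two properties, whether or not there are invariant cones.
\end{oss}

\end{document}
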